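\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}

\title{Spanning trees in pseudorandom graphs at the sharp spectral ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every sufficiently large fixed $\Delta$, large $(n,d,\lambda)$-graphs with $d\ge\log^{35}n$ and $\lambda\le 2d/\Delta$ contain all spanning trees of maximum degree at most $\Delta$. For such $d$, this improves the condition $\lambda=O(d/\Delta^4)$ under which Chen and Zhang recently answered a question of Alon, Krivelevich, and Sudakov. The image of one vertex of the tree may be prescribed, and for this rooted problem we determine the exact threshold for $\lambda/d$, which is $2(\Delta-1)/((\Delta-1)^2+1)$.

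The proof repeatedly covers the vertices left over by an almost spanning embedding. Most are reached by steering whole generations of the tree, and the last few by paths which are essentially as short as the spectrum allows.
\end{abstract}

\section{Introduction}

How does the pseudorandomness needed to find a spanning tree depend on the degrees in that tree? We measure pseudorandomness spectrally. An $(n,d,\lambda)$-graph is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues, apart from the largest, have absolute value at most $\lambda$. A graph is \emph{$\mathcal T(n,\Delta)$-universal} if it contains all trees with $n$ vertices and maximum degree at most $\Delta$.

In 2007, Alon, Krivelevich, and Sudakov~\cite{AKS} asked whether a lower bound on $d/\lambda$ depending only on $\Delta$ forces universality. Han and Yang~\cite{HY} showed that a ratio of $\Delta^{O(\sqrt{\log n})}$ suffices, and Hyde, Morrison, M\"uyesser, and Pavez-Sign\'e~\cite{HMMP} reduced this to $C_\Delta\log^3n$ using sorting networks. A constant ratio was shown to suffice for trees with linearly many leaves by Pavez-Sign\'e~\cite{PS}, and for paths by Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy, and Sudakov~\cite{DMMPS}. Very recently, Chen and Zhang~\cite{CZ} answered the question by proving that $d/\lambda\ge C\Delta^4$ is enough. The quantitative problem remains.

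\begin{question}\label{q}
How large must $d/\lambda$ be, in terms of $\Delta$, to force an $(n,d,\lambda)$-graph to be $\mathcal T(n,\Delta)$-universal?
\end{question}

For trees which leave a fixed proportion of the vertices uncovered, Balogh, Csaba, Pei, and Samotij~\cite{BCPS} showed that a ratio of order $\sqrt\Delta$ suffices. For spanning trees, the bound of Chen and Zhang is the best that we know of.

In this paper, we answer the rooted form of Question~\ref{q} exactly when $\Delta$ is large and $d$ is at least polylogarithmic. Call $G$ \emph{rooted $\mathcal T(n,\Delta)$-universal} if each $n$-vertex tree of maximum degree at most $\Delta$ can be embedded with any chosen vertex mapped to any chosen vertex of $G$. Set
\[\rho_\Delta:=\frac{2(\Delta-1)}{(\Delta-1)^2+1}.\]

\begin{theorem}\label{thm:main}
There is a constant $\Delta_0$ such that the following holds for all $\Delta\ge\Delta_0$, all $\rho<\rho_\Delta$, and all $n$ sufficiently large in terms of $\Delta$ and $\rho$. Every $(n,d,\lambda)$-graph with $\lambda\le\rho d$ and $d\ge\log^{35}n$ is rooted $\mathcal T(n,\Delta)$-universal.
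\end{theorem}

\begin{theorem}\label{thm:sharp}
For all $\Delta\ge3$ and $\rho>\rho_\Delta$, there are arbitrarily large $(n,d,\lambda)$-graphs with $\lambda\le\rho d$ and $d\ge\log^{35}n$ which are not rooted $\mathcal T(n,\Delta)$-universal.
\end{theorem}

Since $\rho_\Delta>2/\Delta$, the ratio $d/\lambda\ge\max\{\Delta,\Delta_0\}/2$ suffices for every $\Delta$. Without a prescribed root, we show that a ratio of order $\Delta^{2/3}$ is still necessary (Proposition~\ref{prop:unrooted}), so spanning trees need more than almost spanning trees do. We stress that the results of \cite{CZ} and \cite{HMMP} also apply to graphs sparser than ours, and we do not improve them there.

The usual way to complete an almost spanning embedding is to cover a prescribed set of vertices by joining them to the tree one at a time, as in the work of Montgomery~\cite{Mont}. This is wasteful in a bushy tree, where each joining path drags a large subtree behind it. Our main tool is a covering lemma (Lemma~\ref{lem:cover}) which avoids this waste while many vertices are uncovered, and uses paths of almost optimal length once few are. We apply it along a shrinking sequence of random sets, in the manner of iterative absorption (see~\cite{BGKLMO}). We do not use the counting method of~\cite{CZ}.

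\section{Proof overview}

Let $g=\Delta-1$. If $\lambda/d<2\theta/(\theta^2+1)$ with $\theta>1$, then an $(n,d,\lambda)$-graph has diameter at most $\log_\theta n+O(1)$ (see~\cite{CFM,LPS}). A complete $g$-ary tree has height about $\log_gn$. So the condition $\lambda/d<\rho_\Delta$, which allows $\theta>g$, is what guarantees that this tree can reach every vertex from its root. Theorem~\ref{thm:main} says that this necessary kind of condition already decides the threshold. Note that bounding distances by the mixing of the simple random walk would need $\lambda/d<1/g$, which loses a factor of about $2$.

We split $G$ into random sets of geometrically decreasing size and fill them in turn. An online matching lemma fills all but a small constant proportion of each set, and the leftover is covered at the start of the next stage. The covering takes place in rounds, each of which halves the number of uncovered vertices. In the early rounds, we steer all the descendants in one generation of a subtree onto uncovered vertices at once. In the later rounds, we can afford one path for each uncovered vertex. These paths come from Lemma~\ref{lem:connect}, and they are what requires $\theta>g$.

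During one stage we also cover a small random set $A$, either by parents of leaves or by vertices of long bare paths. At the end, $A$ is matched to the last unused vertices. In the second case, the sorting network of~\cite{HMMP} then reconnects the bare paths.

\section{Preliminaries}

\subsection{Notation}
We write $\Gamma(X)$ for the set of vertices with a neighbour in $X$, and $e(X,Y)$ for the number of adjacent pairs in $X\times Y$. The \emph{density} of $X$ in $U\supseteq X$ is $|X|/|U|$. The length of a path is its number of edges. Logarithms are natural unless a base is shown.

Until the end of Section~\ref{sec:main}, we fix $\Delta\ge\Delta_0$ and $\rho<\rho_\Delta$, and set
\[g=\Delta-1,\qquad \kappa=200/g^2,\qquad \eta=\Delta^{-1/3}.\]
We may assume that $\rho\ge1/g$. Note that $\rho<2/g$. We fix $\theta>g$ with $\rho<2\theta/(\theta^2+1)$, and an $(n,d,\rho d)$-graph $G$ with $d\ge\log^{35}n$. Asymptotic notation refers to $n\to\infty$ and may depend on $\Delta,\rho,\theta$. The letter $C$ denotes absolute constants, and $\Delta_0$ is large compared with all of them.

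\subsection{Concentration bounds}
Besides the usual Chernoff bound, we use its matrix version.

\begin{lemma}[Tropp~\cite{Tropp}]\label{lem:tropp}
Let $X_k$ be independent positive semidefinite matrices of order at most $n$ with $\|X_k\|\le R$ and $\|\sum_k\mathbb EX_k\|\le\mu$. For $0<\delta\le1$, the probability that $\|\sum_kX_k\|\ge(1+\delta)\mu$ is at most $n\exp(-\delta^2\mu/3R)$.
\end{lemma}

\subsection{Properties of $(n,d,\lambda)$-graphs}
Random subsets inherit the spectral ratio, a fact also exploited by Ferber, Han, Mao, and Vershynin~\cite{FHMV}. We need a version which loses no constant factor.

\begin{lemma}\label{lem:atoms}
Let $\log n\le r\le\log^{32}n$. Then $V(G)$ can be partitioned into $r$ \emph{atoms} of size $\lfloor n/r\rfloor$ or $\lceil n/r\rceil$ so that the following holds, where a \emph{block} is a union of at least $\log n$ atoms.
\begin{enumerate}[label=\upshape(\roman*)]
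\item Every vertex has $(1+o(1))d|U|/n$ neighbours in every block $U$.
\item For all blocks $U,U'$ and all real vectors $f,f'$ supported on $U,U'$ respectively,
\[\Big|f^{\mathsf T}A_Gf'-\frac dn\sum_vf(v)\sum_vf'(v)\Big|\le(\rho+o(1))\frac dn\sqrt{|U||U'|}\,\|f\|_2\|f'\|_2,\]
where $A_G$ is the adjacency matrix of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E=A_G-\frac dn\mathbf1\mathbf1^{\mathsf T}$, $p=1/r$ and $\delta=\log^{-1/2}n$. Put the vertices into $V_1,\dots,V_r$ uniformly and independently, and fix $i\ne j$. As $pd\ge\log^3n$, each statement in this paragraph fails with probability $n^{-\omega(1)}$. By Chernoff's bound, $|V_i|\le2pn$ and every vertex has $(1\pm\delta)pd$ neighbours in $V_i$. The rows of $E$ have squared norm at most $d$, and $\|E\|\le\rho d$. So Lemma~\ref{lem:tropp}, applied to the outer products of these rows, gives $\|E_{V_i,V(G)}\|^2\le(1+\delta)p\rho^2d^2$. Now condition on $V_i$. The columns of $E_{V_i,V(G)}$ have squared norm at most $4pd$, and each vertex outside $V_i$ lies in $V_j$ independently with probability $p/(1-p)$. A second application gives $\|E_{V_i,V_j}\|\le(\rho+o(1))pd$.

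In a uniformly random equitable partition, $(V_i,V_j)$ has the law above conditioned on the two sizes, an event of probability $n^{-O(1)}$. Hence some equitable partition satisfies the degree and norm bounds for all $i\ne j$. This gives (i), and also $\|E_{V_i,V_i}\|\le3pd$. If $U$ and $U'$ have $k$ and $k'$ atoms, then Cauchy--Schwarz gives
\[|f^{\mathsf T}Ef'|\le\big((\rho+o(1))\sqrt{kk'}+3\big)pd\,\|f\|_2\|f'\|_2.\]
As $k,k'\ge\log n$, (ii) follows.
\end{proof}

From now on, blocks refer to such a partition, whose number of atoms is chosen in Section~\ref{sec:main}.

\begin{lemma}\label{lem:exp}
Let $X$ and $Y$ have densities $x$ and $y$ in blocks $U$ and $U'$, respectively.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $e(X,Y)\ge0.9\,e(X,U')$, then $y\ge\min\{3/4,x/\kappa\}$. In particular, this holds for $Y=\Gamma(X)\cap U'$.
\item If $e(X,Y)=0$, then $xy\le\kappa$.
\end{enumerate}
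\end{lemma}
\begin{proof}
After dividing by $d|U||U'|/n$, the quantity $e(X,Y)$ is within $(\rho+o(1))\sqrt{xy}$ of $xy$, while $e(X,U')$ is $(1+o(1))x$. This gives (b). In (a), if $y<3/4$, then $(0.15-o(1))x\le(\rho+o(1))\sqrt{xy}$, so $y\ge x/\kappa$.
\end{proof}

\subsection{The extendability method}
We use the technique of Friedman and Pippenger~\cite{FP} and Haxell~\cite{Haxell} in the form of an online matching lemma, as in~\cite{FFP}. We include the proof.

\begin{lemma}\label{lem:online}
Let $D,m,q\in\mathbb N$ and consider a bipartite graph with parts $L$ and $R$. Suppose that each $X\subseteq L$ satisfies $|\Gamma(X)|\ge D|X|$ if $|X|\le m$, and $|\Gamma(X)|>2Dm+q$ if $|X|\ge m$. Vertices of $L$ make \emph{requests} one at a time, at most $D$ each and at most $q$ in total. Then each request can be answered immediately with a neighbour of the requesting vertex, so that all answers are distinct.
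\end{lemma}
\begin{proof}
Let $Z$ be the set of answers so far, and let $r(x)$ count the requests of $x$ answered so far. Put $\beta(X)=|\Gamma(X)\setminus Z|-\sum_{x\in X}(D-r(x))$. We always have $\beta(X)>0$ when $m\le|X|\le2m$. We maintain $\beta(X)\ge0$ for all $|X|\le2m$, which holds initially.

Call such a set \emph{tight} if $\beta(X)=0$. Tight sets have size less than $m$ and $\beta$ is submodular, so a union of tight sets is tight. Suppose that $x$ makes a request, and let $X^*$ be the union of the tight sets not containing $x$. Since $\beta(X^*\cup\{x\})\ge0$ and $r(x)<D$, the vertex $x$ has a neighbour outside $Z\cup\Gamma(X^*)$, which we take as the answer. This leaves $\beta$ unchanged on tight sets and on sets containing $x$, and decreases it by at most one on other sets.
\end{proof}

The next result is the sorting network lemma of Hyde, Morrison, M\"uyesser, and Pavez-Sign\'e with $D=100$, combined with their criterion for extendability.

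\begin{lemma}[{\cite[Lemma~2.3]{HMMP}}]\label{lem:sort}
Let $H$ be a graph on $n'$ vertices, where $n'$ is large, and let $m=\lfloor n'/10^4\rfloor$. Let $A',A''\subseteq V(H)$ be disjoint with $|A'|=|A''|\le n'/\log^4n'$. Suppose that any two disjoint sets of size $m$ are joined by an edge, and that each set $X$ with $|X|\le2m$ has at least $100|X|$ neighbours outside $X\cup A'\cup A''$. Then there are $S^*\supseteq A'\cup A''$ and $\ell=\Theta(\log^3n')$ such that, for every bijection $\phi\colon A''\to A'$, the set $S^*$ can be partitioned into paths of length $\ell$ joining each $a\in A''$ to $\phi(a)$.
\end{lemma}

\subsection{Trees}
A path in a tree is \emph{bare} if its internal vertices have degree $2$.

\begin{lemma}[Krivelevich~\cite{Kri}]\label{lem:bare}
An $n$-vertex tree with at most $l$ leaves has at least $n/(k+1)-2l$ vertex-disjoint bare paths of length $k$.
\end{lemma}

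Let $T$ be the tree to be embedded, rooted at its chosen vertex. Order $V(T)$ by depth-first search, visiting the children of each vertex in non-decreasing order of their numbers of descendants. An \emph{interval} is a set of consecutive vertices which does not contain the root. Every vertex in an interval has at most $g$ children.

\begin{lemma}\label{lem:order}
Let $I$ be an interval.
\begin{enumerate}[label=\upshape(\roman*)]
\item At most $\Delta(\log_2n+1)$ vertices of $I$ have their parent outside $I$.
\item Let $M\subseteq I$ with $|M|\ge g^t\log^2n$. Then at least $|M|/(2t+2)$ vertices of $M$ are the bottom ends of descending paths of length $t$ in $I$, two of which meet only if they have the same top vertex. In particular, $|M|/((2t+2)g^t)$ of these paths can be chosen to be disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
The parents in (i) lie on the path from the root to the vertex preceding $I$. At each of them, except possibly the last, this path continues to a child which is not visited last, so the number of descendants at least halves. This proves (i). It follows that at most $\Delta(\log_2n+1)g^t\le|M|/2$ vertices have depth less than $t$ in the forest $T[I]$. Among the other vertices of $M$, take those whose depth lies in the most popular residue class modulo $t+1$.
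\end{proof}

\section{Short paths of prescribed length}

We first show that the distance bound from the overview survives in blocks, even after deleting a few vertices. The proof uses an exponentially decaying test function, as in~\cite{Nilli}.

\begin{lemma}\label{lem:ball}
There is $K_0=K_0(\Delta,\rho,\theta)$ with the following property. Let $U',U''$ be disjoint blocks with equally many atoms, and let $S$ have density $\sigma>0$ in one of them. Let $Z$ be disjoint from $S$ with $|Z|\le|S|/K_0$. Then, in the bipartite graph $G[U',U'']-Z$, more than half of $U'$ is within distance $\frac12\log_\theta(1/\sigma)+K_0$ of $S$.
\end{lemma}
\begin{proof}
Let $u=|U'|$, $d'=du/n$ and $c=2\theta/(\theta^2+1)-\rho>0$. We may assume that $K_0\ge100/c$. Let $f(v)=\theta^{-\operatorname{dist}(v,S)}$, with distances taken in $G[U',U'']-Z$, and set $f=0$ on $Z$ and on unreachable vertices. Each edge $vw$ avoiding $Z$ satisfies $f(v)f(w)\ge\frac{\theta}{\theta^2+1}(f(v)^2+f(w)^2)$. We sum over the edges of $G[U',U'']$ and use $f\le1$ and both parts of Lemma~\ref{lem:atoms} to get
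\[\frac{\theta}{\theta^2+1}\Big((1-o(1))\|f\|_2^2-2|Z|\Big)\le\frac1{d'}\sum_{vw}f(v)f(w)\le\frac{\|f\|_1^2}{4u}+\frac{\rho+o(1)}2\|f\|_2^2.\]
Since $\|f\|_2^2\ge|S|\ge K_0|Z|$, it follows that $\|f\|_1^2\ge cu\|f\|_2^2\ge cu|S|$.

The set $X=\{v:f(v)\ge\|f\|_1/5u\}$ carries at least half of $\|f\|_1$, so $|X|\ge cu/4$ by Cauchy--Schwarz. On $X$ we have $f\ge\frac15\sqrt{c|S|/u}$, so $X$ lies within distance $\frac12\log_\theta(1/\sigma)+O(1)$ of $S$. Moreover, $X$ has density at least $c/9$ on one side. By Lemma~\ref{lem:exp}(a), a set of density $x\ge c/9$ on one side has a neighbourhood of density at least $\min\{2/3,2x\}$ on the other side, even after removing $Z$. So $O(1)$ further steps reach more than half of $U'$. The $O(1)$ terms do not depend on $K_0$, and we take $K_0$ larger than their sum.
\end{proof}

To prescribe the length exactly, we grow neighbourhoods from one end until they stop expanding quickly. At that point we meet a dense subgraph, in which a path can be lengthened.

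\begin{lemma}\label{lem:connect}
There is $K=K(\Delta,\rho,\theta)$ with the following property. Let $t\le\log n$, let $U$ be a block with at least $\log^3n$ atoms, and let $Z\subseteq U$. Let $X,Y\subseteq V(G)\setminus U$ be disjoint sets which have densities $x$ and $y$ in some blocks. If
\[\theta^{2t}xy\ge K\qquad\text{and}\qquad Kt|Z|\le\min\{x,y\}|U|,\]
then there is a path of length exactly $t$ from $X$ to $Y$ with its interior in $U\setminus Z$.
\end{lemma}
\begin{proof}
Take $K$ large, so that in particular $t\ge2$. Choose disjoint blocks $U_1,\dots,U_t,U',U''\subseteq U$ with equally many atoms, each of size at least $|U|/6t$. In each of them, $Z$ has density at most $6\min\{x,y\}/K$. Let $d'=d|U_1|/n$, and note that $t=o(d')$.

Put $S_0=Y$ and $S_i=(\Gamma(S_{i-1})\cap U_i)\setminus Z$, and let $\sigma_i$ be the density of $S_i$ in $U_i$. Lemma~\ref{lem:exp}(a) gives $\sigma_1\ge y/2$. As $\theta^{2(t-1)}y/2>1$, there is a least $i\in[t-1]$ with $\sigma_{i+1}\le\theta^2\sigma_i$. Then $\sigma_i\ge\theta^{2(i-1)}y/2$.

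Since $|Z|\le12|S_i|/K$, we have $e(S_i,S_{i+1})\ge\frac34d'|S_i|$. Repeatedly delete vertices of degree less than $t$ from $G[S_i,S_{i+1}]$. This graph has $O(|S_i|)$ vertices, so only $o(d'|S_i|)$ edges are lost. Hence the remaining graph contains a set $Y^*$ of at least half of the vertices of $S_i$. For each even $a\le t$ and each vertex of $Y^*$, we can greedily find a path of length $a$ from that vertex in the remaining graph. It ends in $S_i$ and extends through $S_{i-1},\dots,S_0$ to a path of length $a+i$ ending in $Y$.

Let $S=(\Gamma(Y^*)\cap U')\setminus Z$. Let $S'$ consist of the neighbours of $X$ in $U'\setminus Z$ if $t-i$ is even, and in $U''\setminus Z$ otherwise. These sets have densities at least $\sigma_i/4$ and $x/2$. By Lemma~\ref{lem:ball}, applied to both, they are joined in $G[U',U'']-Z$ by a path of length
\[b\le\tfrac12\log_\theta\frac{8}{x\sigma_i}+2K_0\le\tfrac12\log_\theta\frac{16}{xy}-(i-1)+2K_0\le t-i-2.\]
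We have $b\equiv t-i\pmod2$. Add an edge to $X$ and an edge to $Y^*$, and continue to $Y$ with $a=t-i-b-2$.
\end{proof}

\section{Covering the leftover}\label{sec:cover}

We embed $T$ in stages, following the order fixed above. A vertex of $G$ is \emph{unused} if no vertex of $T$ has been mapped to it so far. Each stage has a size $N$ with $n/\log^{30}n\le N\le n$, a block $L$ with $|L|\le20N$, and disjoint sets $R,J\subseteq L$. All vertices embedded during the stage are mapped into $L$. Each vertex of $L$ may make up to $2\Delta$ requests, which are answered with distinct neighbours in $R$.

To place $v\in V(T)$ \emph{routinely} means the following. If the parent of $v$ was embedded before the current stage, map $v$ to an unused neighbour in $J$ of the parent's image. Otherwise, the parent's image makes a request and $v$ is mapped to the answer. In this section we assume that these operations are always possible, which is verified in Section~\ref{sec:main}.

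\begin{lemma}\label{lem:cover}
Let $Y\subseteq L$ consist of at most $6\eta N$ unused vertices. Let $Q\subseteq L$ be an unused block with at least $\log^6n$ atoms and $|Q|\ge N/3$. Suppose that $Y,Q,R,J$ are pairwise disjoint. Then the interval $I$ of the next $\lceil N/10\rceil$ vertices of $T$ can be embedded in $Y\cup Q\cup R\cup J$ so that $Y$ is covered. Apart from routine placements, this takes at most $\eta N$ requests, at most $\Delta$ of them from any one vertex.
\end{lemma}
\begin{proof}
Call the uncovered vertices of $Y$ \emph{targets}, and let $y_m=12\eta2^{-m}$. We run a round for each $m\ge1$ with $y_mN\ge1$, so $m\le\log_2N$. Round $m$ starts with at most $y_mN$ targets, and we show that it ends with at most $y_mN/2$.

Split $I$ into consecutive intervals $I_m$ with $|I_m|\ge N/20m^2$. Choose disjoint blocks $Q_m\subseteq Q$ with $|Q_m|\ge N/7m^2$, each with at least $\log^3n$ atoms. In round $m$ we embed $I_m$ in order. Every vertex not embedded by the special rules below is placed routinely.

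Each target has a \emph{private tree} rooted at it, which we grow by making requests. In round $m$, this is a complete $\Delta$-ary tree of height $j$, where $j=j(m)$ is the largest integer with $\Delta^j\le m^{12}$. Note that $j\le m$. We extend the private trees of the remaining targets at the start of the round if necessary. Since $j\ge1$ forces $m\ge\Delta^{1/12}$, the total number of requests for this purpose is at most
\[\sum_{m\ge\Delta^{1/12}}2m^{12}y_mN\le\eta N.\]
The vertices at depth $j$ in a private tree are the \emph{tips} of its target. If a descending path of length $j$ in $T$ starts at a tip, we can map it along the private tree and so cover the target.

Suppose, for a contradiction, that round $m$ ends with more than $y_mN/2$ targets. The set $Y^+$ of their tips then has density
\begin{equation}\label{eq:tips}
y\ge m^{12}y_m/40\Delta
\end{equation}
in $L$. The special rules depend on whether $m$ exceeds a large constant $m_0=m_0(\Delta,\rho,\theta)$.

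\medskip\noindent\textbf{Early rounds: $m\le m_0$.}
Let $k=10m$. Choose disjoint blocks $U_1,\dots,U_{k-1}\subseteq Q_m$, each of size at least $N/80m^3$. Apply Lemma~\ref{lem:order}(ii) with $M=I_m$ and paths of length $k+j$. Call the vertex $k$ steps below the top of such a path its \emph{slot}, and keep one path for each slot. As $g^j\le m^{12}$, at least $N/Cm^{15}$ slots remain. The kept paths with a common top vertex form a \emph{fan}, and that vertex is its \emph{source}. Distinct fans are disjoint, and each has at most $g^k$ slots. By the dyadic pigeonhole principle, we may restrict to $p$ fans, each with between $b$ and $2b$ slots, where $b\le g^k$ and
\begin{equation}\label{eq:fans}
pb\ge\frac{N}{Cm^{16}\log\Delta}.
\end{equation}

Immediately after a source is placed, we try to embed the rest of its fan. The vertices $i$ steps below the source must go to unused vertices of $U_i$ for $1\le i<k$. The slots must go to tips of distinct targets, and the paths below them then follow the private trees. If this is possible we do it, and say that the source \emph{succeeds}. Let $s$ be the number of successes, so that $sb\le y_mN$. At the end of the round, the used part of $U_i$ has size at most $\min\{y_mN,g^is\}$, so its density satisfies
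\begin{equation}\label{eq:used}
\zeta_i\le80m^3\min\{y_m,g^is/N\}.
\end{equation}

Let $\tau=m^{12}g^k$ and $S_k=Y^+$. For $i=k-1,\dots,1$, let $S_i$ be the set of vertices of $U_i$ which are unused at the end of the round and have at least $\tau$ neighbours in $S_{i+1}$. Let $S_0$ be the set of vertices of $L$ with at least $\tau$ neighbours in $S_1$. A source mapped to $S_0$ must have succeeded, since its fan could have been embedded greedily through $S_1,\dots,S_k$. Write $\sigma_i$ for the density of $S_i$ in $U_i$, or in $L$ if $i\in\{0,k\}$. We show that $\sigma_0$ is close to $1$.

Here $\tau=O(1)$, whereas degrees into blocks tend to infinity. So, if $\sigma_{i+1}$ is bounded away from zero, then almost all edges from $S_{i+1}$ to $U_i$ end at vertices with at least $\tau$ neighbours in $S_{i+1}$. Lemma~\ref{lem:exp}(a) then gives $\sigma_i\ge\min\{3/4,\sigma_{i+1}/\kappa\}-\zeta_i$ for $i\ge1$. By \eqref{eq:tips} and \eqref{eq:used}, we have $\zeta_i\le\min\{1/4,\sigma_k/2\kappa\}$. Hence, by downward induction,
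\[\sigma_i\ge\min\{1/2,\sigma_{i+1}/2\kappa\}\ge\min\{1/2,\Delta\sigma_{i+1}\}.\]
As $\sigma_k\ge\Delta^{-2m}$, we get $\sigma_i\ge1/2$ for $1\le i\le8m$.

Next, a vertex with fewer than $\tau$ neighbours in $S_{i+1}$ has almost all of its neighbours in $U_{i+1}$ outside $S_{i+1}$. So Lemma~\ref{lem:exp}(a) gives $1-\sigma_i\le\kappa(1-\sigma_{i+1})+\zeta_i$ for $0\le i<8m$, where $\zeta_0=0$. Iterating, and using \eqref{eq:used} and $\kappa g\le1/2$, we obtain
\[1-\sigma_0\le\kappa^{8m}+\sum_{i\ge1}\kappa^i\zeta_i\le\kappa^{8m}+80m^3s/N.\]
The sources have distinct images in $L$, so $p\le s+20N(1-\sigma_0)$. Since $\kappa\le g^{-3/2}$, we have $b\kappa^{8m}\le g^{-2m}\le y_m$. Therefore $pb\le Cm^3y_mN$. Together with \eqref{eq:fans}, this gives
\[1\le Cm^{19}2^{-m}\Delta^{-1/3}\log\Delta,\]
which is false for every $m\ge1$, as $\Delta\ge\Delta_0$.

\medskip\noindent\textbf{Late rounds: $m>m_0$.}
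Define $\delta>0$ by $g=\theta^{1-\delta}$, and let $t$ be the least integer with $\theta^t\ge1/y_m$. Then $t\le\min\{m,\log n\}$ and
\[g^t\le g\,y_m^{\delta-1}\le gN^{1-\delta}.\]
In particular, $|I_m|\ge g^{t+j}\log^2n$. By Lemma~\ref{lem:order}(ii), the number of disjoint descending paths of length $t+j$ that we can find in $I_m$ is at least
\[\frac{|I_m|}{6m\,g^tm^{12}}\ge\frac{y_m^{1-\delta}N}{120g\,m^{15}}\ge m^{12}y_mN,\]
provided that $m_0$ is large. Immediately after the top vertex of one of these paths is placed, we try to embed its first $t$ edges through unused vertices of $Q_m$, ending at a tip of a target. If this is possible we do it, and the rest of the path covers that target.

There are at most $y_mN$ successes. So the images of the unsuccessful top vertices form a set $X$ of density $x\ge m^{12}y_m/40$ in $L$, and the used part $Z$ of $Q_m$ has size at most $ty_mN$. By \eqref{eq:tips}, if $m_0$ is large, then
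\[\theta^{2t}xy\ge\frac{m^{24}}{1600\Delta}\ge K\qquad\text{and}\qquad Kt|Z|\le Km^2y_mN\le\min\{x,y\}|Q_m|.\]
Lemma~\ref{lem:connect} now gives a path of length $t$ from $X$ to $Y^+$ through $Q_m\setminus Z$. This path was available when its first vertex was placed, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $o\in V(G)$ be the prescribed image of the root of $T$.

\medskip\noindent\textbf{Step 0: Partition $G$.}
Choose $h$ with $\log^{25}n\le2^h<2\log^{25}n$, and let $w=\lceil\log^6n\rceil$. Apply Lemma~\ref{lem:atoms} with $r=(3\cdot2^{h+1}+3)w$. Put $u=wn/r=\Theta(n/\log^{25}n)$ and $N_i=2^{h+1-i}u$. Group the atoms into blocks $J,B,A,Q_0$ and $W_i,Q_i$ for $i\in[h]$. Here $J$ and $B$ have $w$ atoms each, $A$ has $5w$ atoms, and $W_i$ and $Q_i$ have $2^{h+1-i}w$ atoms each. Thus
\[|J|,|B|\sim u,\qquad|A|\sim5u,\qquad|W_i|,|Q_i|\sim N_i,\qquad N_h=2u.\]
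At least half of the atoms have the same size. So we can arrange that $o\in J$, and that $Q_0$ contains disjoint blocks $A',A''$ with $|A'|=|A''|=|A|$. Split each $Q_i$ with $i\ge1$ into blocks $Q_i',Q_i''$ with equally many atoms. Map the root to $o$.

\medskip\noindent\textbf{Step 1: Mark vertices of $T$.}
We mark some non-root vertices and give each a \emph{tail}, which consists of the vertices immediately following it in the order.

\emph{Case 1: $T$ has at least $n/\log^4n$ leaves.} Mark each non-root vertex which has a leaf as a child. Its tail is its first child, which is a leaf. Put $S^*=\emptyset$.

\emph{Case 2: $T$ has fewer leaves.} By Lemma~\ref{lem:exp}, the graph $G[Q_0]$ with $A'$ and $A''$ satisfies the hypotheses of Lemma~\ref{lem:sort}. Reserve the resulting set $S^*$, which has size $(\ell+1)|A|=O(n/\log^{22}n)$. By Lemma~\ref{lem:bare}, $T$ has at least $n/\log^4n$ disjoint bare paths of length $2\ell+10$ which avoid the root. The interior of each is a descending path and an interval. Mark the vertex which has $\ell+2$ interior vertices below it, and let these form its tail.

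In both cases there are at least $n/(2\Delta\log^4n)$ marked vertices. Also, a descending path of length at most $\log n$ which ends at a marked vertex meets no tail.

When a marked vertex is mapped to $A$, we treat its tail as follows. In Case~1, we \emph{skip} the tail, leaving it for Step~4. In Case~2, we map the last vertex of the tail to an unused vertex of $A'$, and skip the other $\ell+1$. The tails of all other marked vertices get no special treatment. A vertex of $T$ which is neither embedded nor skipped is \emph{waiting}.

Discard the root and the last $\lceil n/\log^5n\rceil$ vertices of the order. Split the rest into $O(\log\log n)$ intervals, each of size at most $\eta/20$ times the number of vertices from its start to the end of the whole order. One of these intervals, $I^*$, has at least $n/\log^5n$ marked vertices.

\medskip\noindent\textbf{Step 2: Prepare to cover $A$.}
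\begin{claim}\label{claim:net}
Suppose that we reach $I^*$ in a stage of size $N=N_i\ge n/\log^6n$, where $A\cup A'\cup Q_i''\subseteq L$, and $A$ and $Q_i''$ are unused and disjoint from $R\cup J$. Then we can process $I^*$ so that every vertex of $A$ is the image of a marked vertex. The only vertices not placed routinely are skipped or mapped to $A\cup A'\cup Q_i''$.
\end{claim}
\begin{proof}
We use rounds $m=1,\dots,\lfloor\log_2|A|\rfloor+1$. Round $m$ starts with at most $2^{1-m}|A|$ uncovered vertices in $A$. Split $I^*$ into consecutive intervals, one for each round, each containing at least $n/\log^7n$ marked vertices together with their tails. Give each round its own block $U\subseteq Q_i''$ with $|U|\ge N/(7\log n)$ and at least $\log^3n$ atoms.

In round $m$, let $t$ be least with $g^t\ge2^m\log^9n$. Then $g^t\le n/\log^{15}n$ and $t\le\log n$. By Lemma~\ref{lem:order}(ii), the interval of this round contains
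\[p\ge\frac{n}{3g^t\log^8n}\ge\frac{2^{-m}n}{\log^{18}n}\]
disjoint descending paths of length $t$ which end at these marked vertices. Immediately after the top vertex of one of them is placed, we embed the path through unused vertices of $U$ to an uncovered vertex of $A$, if possible.

There are at most $2^{1-m}|A|\le p/2$ successes. So the images of the unsuccessful top vertices form a set $X$ of density $x\ge p/(2|L|)$ in $L$. Suppose that the uncovered part $Y$ of $A$ has density $y>2^{-m}$ at the end of the round. As $|L|\le n$, we have $\theta^{2t}xy\ge\frac16\log n\ge K$. As $|L|\le20N$, the used part $Z$ of $U$ satisfies
\[Kt|Z|\le2^{1-m}K|A|\log^2n\le2^{-m}n/\log^{20}n\le\min\{x,y\}|U|.\]
Lemma~\ref{lem:connect} gives a path of length $t$ from $X$ to $Y$ through $U\setminus Z$, a contradiction.
\end{proof}

Once $I^*$ has been processed, exactly $|A|+|S^*\setminus A'|$ vertices have been skipped. Write $\nu$ for the current number of unused vertices outside $S^*$. Since $|T|=|G|$,
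\begin{equation}\label{eq:count}
\text{the number of waiting vertices is }\nu-|A|\text{ after }I^*,\text{ and at least }\nu-|A|\text{ before }I^*.
\end{equation}

\medskip\noindent\textbf{Step 3: Embed $T$ in $h$ stages.}
Stage $i$ has size $N=N_i$ and uses the set $J$. Its set $R=R_i$ consists of $W_i$ and the vertices of $Q_{i-1}\setminus S^*$ which are unused at its start. Its block is
\[L=W_{i-1}\cup W_i\cup Q_{i-2}\cup Q_{i-1}\cup Q_i\cup J\cup A\cup A',\]
where $W_0=Q_{-1}=\emptyset$, so $|L|\le20N$.

We first check that routine placements are possible. By Lemma~\ref{lem:order}(i), they use only $O(h\log n)$ vertices of $J$ in total, while every vertex has more than $\log^8n$ neighbours in $J$. For the requests, let $m=\lceil\Delta^{-3/2}N\rceil$. By Lemma~\ref{lem:exp}(a), each $X\subseteq L$ with $|X|\le m$ has at least $2\Delta|X|$ neighbours in $W_i$. By Lemma~\ref{lem:exp}(b), each $X\subseteq L$ with $|X|\ge m$ is adjacent to all but $80\kappa\Delta^{3/2}N\le\eta N/2$ vertices of $W_i\cup Q_{i-1}$. Also, $4\Delta m<\eta N/2$. So Lemma~\ref{lem:online}, applied to disjoint copies of $L$ and $R_i$ with $D=2\Delta$, answers up to
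\[q_i=\lfloor|R_i|-\eta N\rfloor\]
requests. Each vertex makes at most $\Delta$ requests for a private tree and at most $\Delta$ for children.

Let $Y_{i-1}$ be the set of unused vertices of $R_1\cup\dots\cup R_{i-1}$ at the start of stage $i$. We maintain that $Y_{i-1}\subseteq R_{i-1}$ and $|Y_{i-1}|\le6\eta N_i$, starting from $Y_0=\emptyset$. At the start of stage $i$, there are then at most $11N_i+|S^*|$ unused vertices. If $I^*$ has not yet been processed, this is at least the number of waiting vertices, which is at least $n/\log^5n$. In that case,
\begin{equation}\label{eq:special}
N_i\ge n/\log^6n\qquad\text{and}\qquad|I^*|\le0.6\,\eta N_i.
\end{equation}
In particular, $I^*$ cannot be left until stage $h$. By \eqref{eq:count}, at least $2N_i-3u-o(N_i)\ge N_i/3$ vertices are waiting at the start of stage $i$.

In stage $i$ we place the waiting vertices routinely and in order, with two exceptions.
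\begin{enumerate}[label=\textbf{E\arabic*}]
\item The first interval of $\lceil N/10\rceil$ waiting vertices which avoids $I^*$ is embedded by Lemma~\ref{lem:cover}, with $Q=Q_i'$, so as to cover $Y_{i-1}$. By \eqref{eq:special}, it lies among the first $N/4$ waiting vertices.
\item If we reach $I^*$, and at least $|I^*|$ of the $q_i$ requests remain, we process it by Claim~\ref{claim:net}. If fewer remain, we end the stage.
\end{enumerate}
Otherwise, the stage ends when $q_i$ requests have been made or no vertex is waiting. In every case, \textbf{E1} is completed first, as it takes at most $N/4+\eta N$ requests to reach its end.

During a stage $i<h$ we have $\nu\ge|W_h|+|Q_h|+|B|+|J|-o(u)>|A|$. So, by \eqref{eq:count}, some vertex is always waiting. The stage therefore ends with at most $\eta N+1+0.6\eta N$ vertices of $R_i$ never given as answers. At most $\eta N$ further vertices of $R_i$ lie unused in private trees. Hence $Y_i\subseteq R_i$ and $|Y_i|\le3\eta N_i=6\eta N_{i+1}$, as required.

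At the start of stage $h$, the number of waiting vertices is, by \eqref{eq:count},
\[|R_h|+|Y_{h-1}|+|Q_h|+|B|+|J|-|A|+o(u)\le|R_h|+6\eta N_h-N_h/2+o(u).\]
This is less than $q_h-\eta N_h$. So stage $h$ embeds all of them.

\medskip\noindent\textbf{Step 4: Embed the skipped vertices.}
Let $F$ be the set of unused vertices outside $S^*$. By \eqref{eq:count}, $|F|=|A|$. Moreover, $B\subseteq F\subseteq F^+$, where $F^+=B\cup J\cup W_h\cup Q_{h-1}\cup Q_h$ is a block of size $(10+o(1))u$.

We claim that there is a perfect matching between $A$ and $F$. Otherwise, Hall's theorem gives $X\subseteq A$ and $X'\subseteq F$ with $e(X,X')=0$ and $|X|+|X'|>|A|$. The larger of these sets has density at least $1/5$ in $A$ or $F^+$. By Lemma~\ref{lem:exp}(b), the other has density at most $5\kappa$. By Lemma~\ref{lem:exp}(a), it has at least as many neighbours as elements, in $B$ if it is $X$ and in $A$ if it is $X'$. This contradicts $|X|+|X'|>|A|$. In Case~1, this matching embeds the skipped leaves, and we are done.

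In Case~2, the same argument gives a perfect matching between $F$ and $A''$. The two matchings extend the marked vertex at each point of $A$ by two steps, to some $a\in A''$. Let $\phi(a)\in A'$ be the image of the last vertex of its tail. Then $\phi$ is a bijection, and the paths in $S^*$ given by Lemma~\ref{lem:sort} complete the embedding of $T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

We use two simple facts. Replacing each vertex of a regular graph by an independent set of a given size preserves both $\lambda/d$ and the distances between distinct original vertices. Also, for every $n$, there is a rooted $n$-vertex tree of maximum degree at most $\Delta$ and height at most $\log_gn+1$, where $g=\Delta-1$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
As $\rho>\rho_\Delta$, we can choose integers $p>q$ with $\gamma:=p/q<g^2$ and $2\sqrt{pq}<\rho D$, where $D=p+q$. After multiplying $p$ and $q$ by a large integer, we may assume that
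\begin{equation}\label{eq:choice}
2\sqrt{pq}+4\sqrt D+\frac{D}{p-q}\le\rho D.
\end{equation}

For large $m$, define a digraph on $[m]\times\mathbb Z_{2p+1}$, which we call a \emph{funnel}. For each $k\in[qm]$ and each $a\in\mathbb Z_{2p+1}$, add an arc from $(\lceil k/p\rceil,a)$ to $(\lceil k/q\rceil,a+s_k)$, where $s_k\in[p]$ and $s_k\equiv k\pmod p$. The shifts $s_k$ ensure that the underlying graph is simple. Every in-degree is $q$. Every out-degree is at most $p$, with equality when the first coordinate is at most $m/\gamma$.

Take two disjoint funnels, and give each vertex new pendant neighbours until its degree is $D$. The set $W$ of new vertices has size $2(p-q)m(2p+1)$. On $W$, place a $(D-1)$-regular graph whose nontrivial eigenvalues have absolute value at most $3\sqrt D$. Such a graph exists by Friedman's theorem~\cite{Friedman}. We obtain a $D$-regular graph $H$ on $\Theta(m)$ vertices.

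Let $f$ be a unit vector with sum zero, and consider $|f^{\mathsf T}A_Hf|$. By Cauchy--Schwarz, the arcs contribute at most $2\sqrt{pq}$. The edges between the funnels and $W$ form disjoint stars, and contribute at most $\sqrt D$. The edges inside $W$ contribute at most $3\sqrt D+D(\sum_{v\in W}f(v))^2/|W|$. Since $f$ has sum zero, $(\sum_{v\in W}f(v))^2$ is at most the number of vertices outside $W$, which is $|W|/(p-q)$. So, by \eqref{eq:choice}, all nontrivial eigenvalues of $H$ have absolute value at most $\rho D$.

A step within a funnel takes the first coordinate from $x$ to at most $\gamma x+1$. Hence the two copies of $(1,0)$ are at distance at least $2\log_\gamma m-O(1)$. Replace each vertex by an independent set of size $\lceil\log^{36}m\rceil$. The resulting graph has $n=m^{1+o(1)}$ vertices and degree at least $\log^{35}n$. As $\gamma<g^2$, it has two vertices at distance greater than $\log_gn+1$. A spanning tree of height at most $\log_gn+1$ cannot be rooted at either of them.
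\end{proof}

\section{Concluding remarks}

When the root is free, the obstruction above has to be present at every vertex. Johannsen, Krivelevich, and Samotij~\cite{JKS} used the radius of the host graph in this way for combinatorial expanders, and Sardari~\cite{Sardari} showed that Ramanujan graphs can have unusually large diameter. These ideas give the following bound.

\begin{proposition}\label{prop:unrooted}
For every sufficiently large $\Delta$, there are arbitrarily large $(n,d,\lambda)$-graphs with $d\ge\log^{35}n$ and $d/\lambda\ge\Delta^{2/3}/7$ which are not $\mathcal T(n,\Delta)$-universal.
\end{proposition}
\begin{proof}
Choose a prime $p\equiv1\pmod4$ with $g^{2/3}/2\le p<g^{2/3}$. Lubotzky, Phillips, and Sarnak~\cite{LPS} constructed arbitrarily large bipartite $(p+1)$-regular graphs of girth at least $\frac43\log_pm-O(1)$, where $m$ is the number of vertices, whose nontrivial eigenvalues have absolute value at most $2\sqrt p$. By a theorem of Marcus, Spielman, and Srivastava~\cite{MSS}, such a graph has a $2$-lift with the same eigenvalue bound. The distance between the two lifts of any vertex is at least the girth of the original graph.

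On one side of the lift, join the pairs of vertices at distance two. This gives a $p(p+1)$-regular graph on $m$ vertices whose nontrivial eigenvalues lie in $[-p-1,3p-1]$, so $d/\lambda\ge p/3$. Every vertex is at distance at least $\frac23\log_pm-O(1)$ from some other vertex. Replace each vertex by an independent set of size $\lceil\log^{36}m\rceil$. Since $p^{3/2}<g$, the resulting graph has radius greater than $\log_gn+1$.
\end{proof}

Thus, for large $n$ and $d\ge\log^{35}n$, the answer to Question~\ref{q} lies between $\Delta^{2/3}/7$ and $\Delta/2$. To raise the lower bound by this method, one would need nearly Ramanujan graphs of larger radius.

The natural strengthening of Theorem~\ref{thm:main} would cover all $\Delta\ge3$ and require only that $d$ is a large constant in terms of $\Delta$ and $\rho$. We have not proved this. We use that $\Delta$ is large to obtain strong expansion in a single step, in Lemma~\ref{lem:exp}. We use the bound on $d$ to ensure that random sets of polylogarithmically small density remain expanders. Below that bound, the theorem of Chen and Zhang~\cite{CZ} is still the best that we know of.

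\end{document}
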